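# Hitting cycles of prescribed lengths parameterized by treewidth: a trichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a set $L$ of integers, $L$-Cycle Transversal asks for few vertices meeting every cycle whose length lies in $L$. We classify its dependence on treewidth for every ultimately periodic $L$, with or without the restriction to cycles through a prescribed vertex set. Unless FPT = W[1], there are exactly three regimes: $2^{\Theta(\mathsf{tw})}$, $2^{\Theta(\mathsf{tw}\log\mathsf{tw})}$ and $2^{\mathsf{tw}^{2+o(1)}}$. An explicit arithmetic condition tells them apart. In particular, hitting the cycles with prescribed residues modulo any integer takes time $2^{O(\mathsf{tw}\log\mathsf{tw})}n$, and Feedback Vertex Set and Odd Cycle Transversal are the only nontrivial such problems with single-exponential algorithms. Our main tool is that, for cycles defined by congruences and lower bounds, every graph with $t$ boundary vertices is equivalent to one with $O(t)$ edges.

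## 1 Introduction

Courcelle's theorem [9] solves many graph problems in time $f(\mathsf{tw})n$, but says little about the best possible $f$. Cycle transversals show how much $f$ can vary among similar problems. There are single-exponential algorithms for Feedback Vertex Set [5, 11], for Odd Cycle Transversal [12], and for hitting all cycles of length at least four [1].

Bergougnoux, Bonnet, Brettell, and Kwon [4] proved that, under the Exponential Time Hypothesis (ETH), no such algorithm exists for Subset Feedback Vertex Set, Subset Odd Cycle Transversal, or Even Cycle Transversal. They solved the first two in time $2^{O(\mathsf{tw}\log\mathsf{tw})}n^{O(1)}$. Jacob, Bellitto, Defrain, and Pilipczuk [14] did the same for the third and for its subset version. This is also the complexity of hitting the cycles of length at least $\ell$, for $\ell\ge5$ [2, 3].

Cycles of length exactly $\ell\geq5$ behave in a third way. Pilipczuk [20] excluded time $2^{o(\mathsf{tw}^2)}n^{O(1)}$ under the ETH, and Cygan, Marx, Pilipczuk, and Pilipczuk [10] achieved $2^{O(\mathsf{tw}^2\log\mathsf{tw})}n$.

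The algorithms for parity constraints rely on descriptions of the blocks of the target graphs. These do not extend to, say, length 1 modulo 3, where the textbook dynamic program is doubly exponential. Even detecting a cycle with an arbitrary fixed residue in polynomial time is a recent result of Liu and Yoo [17]. We consider all these problems together. Fix $L\subseteq\{3,4,\dots\}$.

> **Subset $L$-Cycle Transversal**  (**Parameter:** $\mathsf{tw}(G)$)
>
> **Input:** A graph $G$, a set $S\subseteq V(G)$, and an integer $k$.
>
> **Question:** Can at most $k$ vertices meet every cycle that intersects $S$ and has its length in $L$?

*$L$-Cycle Transversal* is the case $S=V(G)$. We assume that $L$ is *ultimately periodic*: for some $m$ and $\ell_0$, whether $\ell\ge\ell_0$ belongs to $L$ depends only on $\ell \bmod m$. These are exactly the length constraints expressible in counting monadic second-order logic.

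### 1.1 Our contribution

Call a positive integer *rare* if only finitely many of its multiples lie in $L$. Call $L$ *quadratic* if there are $a,b\geq2$ such that $a+b\in L$ and $\gcd(2a,a+b)$ is rare. Call the following four sets *exceptional*; none is quadratic:
$$\{3\},\qquad\{3,4,5,\dots\},\qquad\{4,5,6,\dots\},\qquad\{3,5,7,\dots\}.$$

**Theorem 1.** *For every nonempty ultimately periodic $L$, the complexity of $L$-Cycle Transversal is as follows, where $\mathsf{pw}$ denotes pathwidth.*

| $L$ | Deterministic algorithm | Impossible unless FPT = W[1] |
|---|---|---|
| exceptional | $2^{O(\mathsf{tw})}n^{O(1)}$ | $2^{o(\mathsf{pw})}n^{O(1)}$ |
| neither exceptional nor quadratic | $2^{O(\mathsf{tw}\log\mathsf{tw})}n$ | $2^{o(\mathsf{pw}\log\mathsf{pw})}n^{O(1)}$ |
| quadratic | $2^{O(\mathsf{tw}^2\log\mathsf{tw})}n$ | $2^{o(\mathsf{pw}^2)}n^{O(1)}$ |

*The same holds for Subset $L$-Cycle Transversal, with $\{3\}$ as the only exceptional set.*

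The algorithms in the last two rows allow vertex weights. We do not close the logarithmic gap in the last row, which also appears in [10].

The classification is not monotone in $L$. Adding 4 to the odd lengths moves the problem from the first row to the last. Adding all lengths congruent to 2 modulo 4 to $\{5\}$ moves it from the last row to the middle one. A union of residue classes is never quadratic, since it contains $\ell(1+mj)$ whenever it contains $\ell$. Hence:

**Corollary 2.** *For every $m$ and every nonempty $R\subseteq\mathbb Z_m$, hitting the cycles whose length modulo $m$ lies in $R$ takes time $2^{O(\mathsf{tw}\log\mathsf{tw})}n$. Unless FPT = W[1], this is optimal except when the problem is Feedback Vertex Set or Odd Cycle Transversal.*

The main ingredient applies beyond lengths. Fix $m,r\geq1$, a finite set $A_0\subseteq\mathbb N^r$, and $A=A_0+m\mathbb N^r$, where $0\in\mathbb N$. Label each edge by a vector in $\mathbb N^r$, and call a cycle *forbidden* if its labels sum to an element of $A$. This expresses prescribed values in a finite abelian group, minimum lengths, minimum numbers of visits to given sets, and all conjunctions and disjunctions of these.

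**Theorem 3.** *Every labelled graph with $t\geq1$ boundary vertices is equivalent, with respect to forbidden cycles, to one with $O(t)$ edges. A minimum-weight vertex set meeting all forbidden cycles can be found in time $2^{O(\mathsf{tw}\log\mathsf{tw})}n$.*

**Roadmap for the lower bounds.** Refutations of the ETH have recently been announced (see [16]), and Molter [19] recovers various ETH lower bounds from FPT ≠ W[1]. We work under that assumption by reducing from CNF-SAT with unbounded clause width. One skeleton serves all three rows. Its propagation gadgets develop those of [4] and [20].

**Roadmap for the algorithms.** Linear-size representatives were obtained for minor containment by Baste, Sau, and Thilikos [3]. For labelled cycles we use a different argument. We reduce to unbreakable graphs, as in [18] and in the construction of mimicking networks [7]. We then attach handles to a wall, following Gollin, Hendrey, Kawarabayashi, Kwon, and Oum [13], until cycle values are governed by a potential outside a bounded set. Every forbidden cycle then has a bounded witness, and exchanging parts of witnesses reveals an irrelevant edge.

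This settles the long cycles. For non-quadratic $L$, the same potentials give compact certificates that there is no short forbidden cycle. Their size is bounded by a weak coloring argument in the style of [15].

### 1.2 Organization of the paper

Section 2 collects definitions and cited results. Section 3 proves the lower bounds, and Section 4 proves Theorem 3 and the upper bounds.

## 2 Preliminaries

Input graphs are simple, but auxiliary graphs may have loops and parallel edges. "Disjoint" means vertex-disjoint. A *$B$-path* has two distinct ends in $B$ and no other vertex in $B$. An *$X$–$B$ path* meets $X$ only in its first vertex and $B$ only in its last. The *value* $\gamma(H)$ of a subgraph is the sum of its edge labels. Constants may depend on $L$ or $A$.

A subfamily $\mathcal F'\subseteq\mathcal F$ is *$k$-representative* if every set of at most $k$ elements that misses a member of $\mathcal F$ also misses a member of $\mathcal F'$. If all members have at most $j$ elements, there is such a subfamily of size at most $\binom{j+k}{j}$, by Bollobás's set-pairs inequality.

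### 2.1 Treewidth and boundaried graphs

We use nice tree decompositions of width $O(\mathsf{tw})$, with an empty root bag and with each edge introduced once. They can be computed in time $2^{O(\mathsf{tw})}n$ [6].

Let $q\geq1$ bound the entries of $A_0$. Subtracting $m$ from a label entry that is at least $q+m$ does not change which cycles are forbidden. We therefore assume that all entries are below $q+m$.

A *boundaried graph* is a pair $(G,T)$ with $T\subseteq V(G)$. The sum $G\oplus H$ glues two boundaried graphs along $T$ and keeps all edges. We write $G\equiv G'$ if, for every $H$, either both or neither of $G\oplus H$ and $G'\oplus H$ have a forbidden cycle.

A *test* is a labelled graph $\mu$ with vertex set $T$ and maximum degree at most two. There are $2^{O(t\log t)}$ tests, where $t=|T|$. It suffices to check $G\equiv G'$ on tests: given a forbidden cycle of $G\oplus H$ not contained in $H$, replace its $T$-paths in $H$ by single edges. In particular, $\equiv$ has finitely many classes for each $t$.

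### 2.2 Walls

The *elementary $h$-wall* has vertices $x_{ij},y_{ij}$ for $i,j\in[h]$, and edges $x_{ij}y_{ij}$, $y_{ij}x_{i,j+1}$ and $y_{ij}x_{i+1,j}$. It is the usual brick wall cut to a parallelogram. *Row* $i$ is the path on the vertices with first index $i$, and *column* $j$ is the path on those with second index $j$.

An *$h$-wall* is a subdivision of this graph. Its *nails* are the original vertices, and its *ports* are $x_{11},\dots,x_{1h}$. We use the grid theorem, also in the following form for the tangle defined by a vertex set.

**Theorem 4** (Robertson, Seymour, Thomas [21]). *For every $h$ there is $\theta\geq h$ with the following property. Let $U\subseteq V(G)$. Suppose that whenever $|Z|<\theta$, some component of $G-Z$, called major, contains more than two thirds of $U$. Then $G$ has an $h$-wall such that, whenever $|Z|<h$, all rows and columns avoiding $Z$ lie in the major component.*

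In that situation, at most $2|Z|^2$ nails lie outside the major component.

**Theorem 5** (Thomassen [23]). *For all $h$ and $m$, every graph of sufficiently large treewidth contains an $h$-wall in which all paths between vertices of degree three have length divisible by $m$.*

A labelled wall is *null* if all its paths between nails have value in $m\mathbb N^r$. Every sufficiently large wall contains a null $h$-wall whose nails are among its own. To see this, treat the coordinates in turn. Replace each edge with entry $g$ by a path of length $g+m$, apply Theorem 5, and discard the outer rows and columns.

**Theorem 6** (Wollan [24]). *There is a function $\omega$ with the following property. Every undirected graph labelled by an abelian group, with a vertex set $B$, has either $k$ disjoint $B$-paths of nonzero value or a set of at most $\omega(k)$ vertices meeting all such paths.*

### 2.3 Quadratic sets

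**Lemma 7.**

1. *If $L$ is quadratic, there are a rare $d$ and integers $2\le a\le b$ such that $a+b\in L$, $d$ divides $2a$ and $a+b$, and $4a$ exceeds every multiple of $d$ in $L$.*
2. *Suppose $L\neq\{3\}$ is not quadratic, $d$ is rare, and $d$ divides $\ell\in L$. Then no $a$ with $0<a<\ell$ satisfies $d\mid 2a$.*

*Proof.* (1) Let $a_0,b_0$ witness that $L$ is quadratic. Put $d=\gcd(2a_0,a_0+b_0)$, and let $\ell\geq4$ be the largest multiple of $d$ in $L$. If $\ell$ is even, take $a=b=\ell/2$. Otherwise $d$ is odd and divides both $a_0$ and $b_0$, so $\ell\geq3d$. Take $a=(\ell-d)/2$ and $b=(\ell+d)/2$.

(2) Suppose $a$ exists. We may assume $a\le\ell/2$. If $a\geq2$, then $a$ and $\ell-a$ witness that $L$ is quadratic. If $a=1$ and $\ell\geq4$, then $2$ and $\ell-2$ do. If $a=1$ and $\ell=3$, then $d=1$, so $L$ is finite. It has an element larger than 3 and is again quadratic. ∎

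## 3 Lower bounds parameterized by pathwidth

If CNF-SAT with $\nu$ variables can be solved in time $2^{o(\nu)}$ times a polynomial in the formula size, then FPT = W[1] [8]. We give polynomial reductions from this problem.

### 3.1 A generic reduction

Let the clauses be $C_1,\dots,C_M$. Split the variables, with padding, into at least two *blocks*, each having $\delta$ possible *values*. For every clause $j$ and block $i$, create three *groups* of vertices.

- The *in-group* and the *out-group* each contain one *switch* for every value.
- The *check group* contains vertices $(v,\epsilon)$ for values $v$ and $\epsilon\in\{0,1\}$. The bit records whether one of the blocks $1,\dots,i$ satisfies $C_j$. For the first block, create only the pairs with the correct bit. For the last block, create only those with $\epsilon=1$.

The following pairs are *in conflict*:

- two vertices of one group;
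- two vertices belonging to the same $(j,i)$ that carry different values;
- check vertices $(v',\epsilon')$ of $(j,i-1)$ and $(v,\epsilon)$ of $(j,i)$, unless $\epsilon=\epsilon'\vee[v\text{ satisfies }C_j]$.

Put each conflicting pair on a cycle of length $\min L$ whose other vertices are new *private* vertices of degree two. The budget is the number of group vertices minus the number of groups.

A private vertex in a solution can be exchanged for a vertex of its pair. So, whatever we attach to the switches, a solution can be assumed to keep one vertex per group, leave no conflict, and delete nothing else. Call such a set a *selection*.

Selections correspond to sequences of assignments $\alpha_1,\dots,\alpha_M$ in which $\alpha_j$ satisfies $C_j$. After a selection is deleted, only dangling paths remain of the conflict cycles. It remains to add gadgets making a selection a solution exactly when $\alpha_1=\dots=\alpha_M$.

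For the first row of Theorem 1, take $\delta=2$. Add a conflict between each out-switch of $(j,i)$ and the in-switch of $(j+1,i)$ with the other value. The pathwidth is $O(\nu)$, which proves that bound.

### 3.2 Propagation gadgets

A *link* is a path of length at least two whose internal vertices are one switch and possibly some new vertices of degree two. Each switch lies on at most one link.

**Lemma 8.** *Let $\ell\geq4$ with $\ell\notin L$. Let $J$ be a graph with no cycle of length in $L$. Suppose two distinct vertices $z,c$ of $J$ are joined by paths of lengths $\lambda_1$ and $\lambda_2$, possibly equal, with $\ell+\lambda_1+\lambda_2\in L$. Then the lower bound in the second row holds.*

*Proof.* Let $k$ be the least power of two with $k\log_2k\geq\nu$. Use $k$ blocks, each with $k$ values. Add $k$ copies of $J$ sharing only $z$, and let $c_v$ be the copy of $c$ for the value $v$.

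For each $j<M$ and block $i$, add a vertex $r_{j,i}$. For each value $v$, join $r_{j,i}$ to $c_v$ by two links:

- one of length 2, through the out-switch of $(j,i)$ with value $v$;
- one of length $\ell-2$, through the in-switch of $(j+1,i)$ with value $v$.

If all the assignments agree, the two surviving links at $r_{j,i}$ form a cycle of length $\ell$ hanging from one vertex $c_v$. Every other surviving cycle lies in a copy of $J$, so the selection is a solution. If $\alpha_j$ and $\alpha_{j+1}$ differ on block $i$, the two links lead to different copies of $J$. They extend through $z$ to a cycle of length $\ell+\lambda_1+\lambda_2$.

To bound the pathwidth, sweep the pairs $(j,i)$ lexicographically. Keep the copies of $J$, all vertices $r_{j-1,i'}$ and $r_{j,i'}$, and the groups of $(j,i-1)$ and $(j,i)$. Insert the paths of degree-two vertices one at a time. The width is $O(k)$, and $k\log k=O(\nu)$. ∎

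**Lemma 9.** *If $L$ is quadratic, the lower bound in the third row holds.*

*Proof.* Take $d,a,b$ from Lemma 7(1). Let $k=\lceil\sqrt\nu\rceil$, and use one-bit blocks indexed by $[k]^2$. For each $j<M$ and $\epsilon\in\{0,1\}$, add new vertices $u_1,\dots,u_k,w_1,\dots,w_k$. For each block $(i,i')$, join $u_i$ to $w_{i'}$ by two links:

- one of length $a$, through its out-switch for clause $j$ with value $\epsilon$;
- one of length $b$, through its in-switch for clause $j+1$ with value $1-\epsilon$.

If two consecutive assignments differ, both links of some pair survive and form a cycle of length $a+b$. Otherwise exactly one link of each pair survives. Every cycle then consists of an even number of links, and at least four. Its length is a multiple of $d$ and is at least $4a$, so it is not in $L$. The same sweep gives pathwidth $O(k)$. ∎

### 3.3 Wrap-up

Let $L$ be neither exceptional nor quadratic. Then $L$ is infinite and misses some $\ell\geq4$. We find $J$ for Lemma 8.

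Suppose some odd $o\geq3$ is not in $L$. Let $J$ be a path of length $x\geq1$ from $z$ to an $o$-cycle, and let $c$ be a neighbor, on the cycle, of the attachment vertex. The sum $\lambda_1+\lambda_2$ can be $2x+2$ or $2x+o$, so a suitable $x$ exists.

Otherwise $L$ contains all odd lengths, and $\ell$ is even. As $L$ is not exceptional, it contains an even number. It contains infinitely many, since a largest one $2a$ would make $L$ quadratic with $b=a$. Take for $J$ a path of length $\lambda\geq1$ with $\ell+2\lambda\in L$.

These bounds transfer to the subset problem by setting $S=V(G)$. For the three infinite exceptional sets, use the construction of Lemma 8 with $\ell=5$ and $J$ a single edge, and let $S$ consist of $z$ and the private vertices. If the assignments agree, no surviving cycle meets $S$. Otherwise a 7-cycle through $z$ survives. This proves all lower bounds in Theorem 1.

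## 4 Algorithms

### 4.1 Walls with handles

We start with two rerouting facts. The first is classical, and the second is a variant of an argument in [13].

**Lemma 10.** *Let $\mathcal P$ be a family of disjoint connected subgraphs, each meeting $B$.*

1. *If $|X|=k$ and there are $k$ disjoint $X$–$B$ paths, they can be chosen to meet at most $k$ members of $\mathcal P$.*
2. *If the graph is labelled by an abelian group and has $k$ disjoint nonzero $B$-paths, they can be chosen to meet at most $4k$ members of $\mathcal P$.*

*Proof.* Choose the paths to use as few edges outside $\bigcup\mathcal P$ as possible. Suppose a member meets the paths but contains none of their ends in $B$. Its *leg* is a shortest path inside it from $B$ to the chosen paths.

In (1), rerouting along a leg would save an edge. So there are no legs.

In (2), it suffices to show that no path $Q$ receives three legs. Suppose it does. Let $u,v$ be its ends, and let $b_1,b_2,b_3\in B$ be the ends of the legs, in their order along $Q$. Write $[x,y]$ for the value of the $x$–$y$ path in the resulting tree.

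The parts of $Q$ before the first leg and after the last leg each contain an edge outside $\bigcup\mathcal P$. By minimality, $[u,b_2]$, $[b_2,v]$ and all $[b_i,b_j]$ are zero. If $\alpha$ is the value of the middle leg, then
$$2\alpha=[b_1,b_2]+[b_2,b_3]-[b_1,b_3]=0.$$
Hence $\gamma(Q)=[u,b_2]+[b_2,v]-2\alpha=0$, a contradiction. ∎

The next lemma is a rooted form of a known fact about 3-connected labelled graphs (cf. [22]).

**Lemma 11.** *Let $G$ be labelled by an abelian group $\Gamma$. Suppose $|B|\geq4$ and all $B$-paths are zero. Let $K$ consist of $B$ and all vertices that cannot be separated from $B$ by at most two other vertices. Then each component of $G-K$ has at most two neighbors. Moreover, there is a potential $p\colon K\to\Gamma$, with $2p=0$ and $p|_B=0$, such that every path between distinct $u,v\in K$ has value $p(u)+p(v)$.*

*Proof.* Make $B$ a clique by adding zero edges. A component with three neighbors would contain a vertex with three otherwise disjoint paths to $K$. That vertex would belong to $K$, which proves the first claim.

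Let $G^*$ be the simple graph on $K$ in which two vertices are adjacent if a $K$-path joins them. It is 3-connected. Paths representing different edges of $G^*$ are internally disjoint. For an edge $uv$, two disjoint paths from $\{u,v\}$ to $B$ extend any representative to a path with both ends in $B$. So all representatives have the same value, which we use as the label of $uv$.

Given a cycle of $G^*$, take three disjoint paths from it to $B$. They cut the cycle into arcs of values $a,b,c$. Comparing the two routes between each pair of these paths gives $a=b+c$, $b=a+c$ and $c=a+b$. Thus $a+b+c=0$, and every cycle of $G^*$ is zero.

Every edge $e$ is one of three internally disjoint paths between its ends, so $2\gamma(e)=0$. Define $p(v)$ as the value of the path from a fixed vertex of $B$ to $v$ in a spanning tree. The fundamental cycles give $\gamma(uv)=p(u)+p(v)$ for every edge, and this telescopes along paths. ∎

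A *handle* of a wall $W$ is a $V(W)$-path whose ends are ports.

**Lemma 12.** *Any nonempty family of disjoint handles of $W$ can be joined into one cycle by paths of $W$ between ports.*

*Proof.* Maintain a family of disjoint paths ending at ports, initially the handles. If at least two paths remain, then two consecutive ends among the three leftmost belong to different paths. In step $i$, join them by descending their columns to row $i$ and following that row. In the last step, join the two remaining ends in the same way.

No connection crosses the column of an end that is still unused, and later connections use lower rows. So the connections are disjoint. ∎

The *type* of $v\in\mathbb N^r$ is the vector $g\in\{0,\dots,m\}^r$ with the same support and the same residue modulo $m$. Thus $v\in g+m\mathbb N^r$. There are $\sigma=(m+1)^r$ types. For a set $\Sigma$ of types, let $I$ be the union of their supports, and put
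$$\Lambda=\langle\Sigma\rangle+m\mathbb Z^I\subseteq\mathbb Z^r.$$
A *$(\Sigma,h)$-hub* is a null wall of size at least $h$ with pairwise disjoint handles. For each $g\in\Sigma$ there are $h$ of them with value in $g+m\mathbb N^r$, called *$g$-handles*.

We shall pass to subwalls as follows. Let $W$ be the wall of a hub with $h\geq Nw$, where $N\geq2$ and $w\geq3$. Call the first $w$ rows *upper*. Split the first $Nw$ columns into $N$ *slabs* of $w$ consecutive columns. Let $W_j$ be the subwall on slab $j$ and rows $w+1,\dots,2w$. Obtain $G_j$ from $G$ by deleting all vertices of $W_j$ except its ports.

**(W1)** If $|R|<w$, then every upper row avoiding $R$, and every column outside slab $j$ avoiding $R$, is connected to a port of $W_j$ in $(W\cap G_j)-R$.

**(W2)** Any family of at most $w/2$ handles of the hub extends inside $W$ to disjoint handles of $W_j$. A $g$-handle remains a $g$-handle.

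For (W1), use an upper row and a column of slab $j$ that avoid $R$. Then (W2) follows from Menger's theorem and the nullity of $W$.

**Lemma 13.** *For every function $F$ there is $h_0$ such that every labelled graph $G$ containing an $h_0$-wall $W_0$ has, for some $\Sigma$ and some $z\le h_0-3$:*

- *a $(\Sigma,F(z))$-hub;*
- *a set $Z$ of at most $z$ vertices;*
- *a set $B$ of at least $F(z)$ nails of $W_0$, disjoint from $Z$, such that all $B$-paths in $G-Z$ have value in $\Lambda$.*

*Proof.* All walls below have their nails among those of $W_0$. A null wall is a hub with $\Sigma=\emptyset$. It suffices to find, for every $h'$, an $h$ such that a $(\Sigma,h)$-hub yields either the conclusion or a $(\Sigma',h')$-hub with $\Sigma'\supsetneq\Sigma$. The second outcome can occur at most $\sigma$ times.

Set
$$k=\sigma h',\qquad k'=2\omega(k)+1,\qquad z=\omega(k').$$
Take $N>\max\{4k',F(z)+z\}$, take $w\geq\max\{2\sigma(h'+4k),\,\omega(k)+4\}$, and let $h=Nw$. Read all values in $\mathbb Z^r/\Lambda$. Let $P_j$ be the set of ports of $W_j$.

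Suppose some $G_j$ has $k$ disjoint nonzero $P_j$-paths. Extend $h'+4k$ handles of each type to $W_j$. By Lemma 10(2), the $k$ paths can be chosen to meet at most $4k$ of these handles. Some $h'$ of the paths have the same type. That type is not in $\Sigma$, since the paths are nonzero. This gives the second outcome.

Otherwise, by Theorem 6, each $G_j$ has a set $Z_j$ of at most $\omega(k)$ vertices meeting all nonzero $P_j$-paths. Let $b_i$ be the second port of $W_i$. Its *fan* consists of three paths. They follow the top row of $W_i$ from $b_i$ to the first, second and third port, respectively, and then climb those columns to the top of $W$. Different fans are disjoint. Put $B_0=\{b_1,\dots,b_N\}$.

Suppose $G$ has $k'$ disjoint nonzero $B_0$-paths. By Lemma 10(2), we can choose them to avoid some $W_j$. At most $\omega(k)$ of them meet $Z_j$, and at most $\omega(k)$ have an end whose fan meets $Z_j$. Let $Q$ be one with neither property. Apply Lemma 11 to $G_j-Z_j$ and $P_j\setminus Z_j$.

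Let $b$ be an end of $Q$. Any two other vertices miss a branch of its fan, so $b\in K$ by (W1). Also, $b$ is joined to $P_j\setminus Z_j$ by a path of $W$ in $G_j-Z_j$. Its value $v\in m\mathbb N^r$ represents $p(b)$, so $2v\in\Lambda$. Hence $v$ vanishes outside $I$, and $v\in m\mathbb Z^I\subseteq\Lambda$. Both ends of $Q$ therefore have potential zero. So $Q$ is zero, a contradiction.

Theorem 6 now gives a set $Z$ of at most $z$ vertices meeting all nonzero $B_0$-paths. Take $B=B_0\setminus Z$. ∎

### 4.2 Representatives of linear size

Let $s$ be a nondecreasing function. A graph is *$s$-unbreakable* if every separation $(V_1,V_2)$ satisfies $\min\{|V_1|,|V_2|\}\le s(|V_1\cap V_2|)$. Such a graph has large treewidth if it has many vertices, because it has no small balanced separator.

Fix $s$ and an integer $b_0$. For each $z$, define the following numbers in order.

- Let $\tau(b)=s(z+2b+1)$ and $y=z+b_0+1$.
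- Obtain $\beta$ from $y^2(s(z+2)+1)$ by applying the map $b\mapsto b+2\tau(b)$ exactly $y$ times.
- Let $\rho=z+2\beta+2$ and $N=2\rho+1$.
- Let $w=1+\max\{(N+1)\rho,\ \tau(\beta),\ 2\sigma(q+m+2\rho)\}$ and $F(z)=Nw$.

Let $G$ be a sufficiently large $s$-unbreakable graph. Apply Lemma 13 with this $F$. Then apply Lemma 11 to $G-Z$ and $B$, with $\Gamma=\mathbb Z^r/\Lambda$, obtaining $K$ and $p$. As $z\le h_0$, all the numbers above are bounded in terms of $s$ and $b_0$.

A component of $G-Z-K$ has at most $z+2$ neighbors and avoids $B$. Since $|B|>s(z+2)$, the component and its neighbors together have at most $s(z+2)$ vertices. Call a vertex outside $Z$ *heavy* if it has more than $\tau(\beta)+\rho$ neighbors. Heavy vertices therefore lie in $K$.

Let $G+\mu$ be obtained by adding at most $b_0$ edges to $G$. A *seed* in $G+\mu$ is either a forbidden cycle with at most $\beta$ edges, or a *core* with *tails* as follows.

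- The core $Y$ is a nonempty union of disjoint nontrivial paths, with $b\le\beta$ edges in total. Its set $X$ of ends lies in $K$, and $\gamma(Y)+\sum_{x\in X}p(x)$ is the image in $\Gamma$ of an element of $A$.
- Each $x\in X$ starts a tail, which is a possibly trivial path in $G-Z$. The tails are disjoint and meet $Y$ only at their starts.
- A tail has no heavy vertex before its last vertex. It either has exactly $\tau(b)$ edges, or has fewer and ends at a heavy vertex.

Seeds have bounded size.

**Lemma 14.** *Every forbidden cycle $C$ of $G+\mu$ contains a seed.*

*Proof.* Consider a subpath of $C$ with no internal vertex in $K$. The vertices of $Z$ and the edges of $\mu$ split its interior into at most $y$ paths of $G-Z-K$. So its length is at most $y(s(z+2)+1)$. The same bound applies to $C$ if it has at most one vertex in $K$, and then $C$ is a seed.

Otherwise $K$ cuts $C$ into segments. Let $Y$ be the union of one arbitrary segment and all segments containing a vertex of $Z$ or an edge of $\mu$. Call the maximal remaining subpaths *gaps*. While some gap has at most $2\tau(|E(Y)|)$ edges, add it to $Y$. There are at most $y$ rounds, so finally $|E(Y)|\le\beta$.

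If $Y=C$, we are done. Otherwise the gaps are paths of $G-Z$ pairing up $X\subseteq K$. Hence $\gamma(C)=\gamma(Y)+\sum_{x\in X}p(x)$ in $\Gamma$. The gaps are long enough to contain disjoint tails, which we truncate at their first heavy vertices. ∎

**Lemma 15.** *If a seed avoids $e\in E(G)$, then $G+\mu-e$ has a forbidden cycle.*

*Proof.* We may assume that the seed has a core $Y$. Put $k=|X|\le\rho$ and
$$G'=G-e-Z-(V(Y)\setminus X).$$
Let $U$ consist of $Z$, $V(Y)$ and the ends of $e$, so $|U|\le\rho$. Form the subwalls $W_1,\dots,W_N$ of the hub. Call $i$ *clean* if $W_i$ avoids $U$. More than $k$ indices are clean.

*Step 1: for some clean $j$, the graph $G'\cap G_j$ has $k$ disjoint paths from $X$ to the ports of $W_j$.*

Suppose not. For each clean $j$, Menger's theorem gives a separator $R_j$ of size less than $k$. For each clean $i$, choose a column $Q_i$ of slab $i$ that avoids $U$ and all the $R_j$. Let $c_i$ be the port of $W_i$ on $Q_i$.

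A set $R$ of fewer than $k$ vertices misses a tail and misses some $Q_i$. Each of the two lies in a component of $G'-R$ with more than $\tau(b)$ vertices. We have removed one edge and at most $z+2b$ vertices from $G$, so by unbreakability these components coincide.

Thus $G'$ has $k$ disjoint paths from $X$ to the vertices $c_i$. By Lemma 10(1), they can be chosen to avoid some clean $W_j$. One of them avoids $R_j$ and ends on a column $Q_i$ with $i\neq j$. By (W1), applied to $U\cup R_j$, it can be continued to a port of $W_j$ in $(G'\cap G_j)-R_j$. This is a contradiction.

*Step 2: adjusting the value.*

Extend $q+m+2\rho$ handles of each type to $W_j$, and discard those meeting $U$. By Lemma 10(1), choose the paths of Step 1 to meet at most $k$ of the others, and discard those too. At least $q+m$ handles of each type remain.

The paths of Step 1 extend the components of $Y$ to handles of $W_j$. By Lemma 12, these can be joined with any selection of the remaining handles into a cycle of $G+\mu-e$. Every such cycle consists of $Y$ and paths of $G-Z$ pairing up $X$. So its value is congruent modulo $\Lambda$ to one fixed $a\in A$. In particular, it equals $a$ outside $I$.

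Let $C_0$ be the cycle obtained with no additional handles. As $a-\gamma(C_0)\in\Lambda$, there are integers $q\le n_g<q+m$ with
$$a\equiv\gamma(C_0)+\sum_{g\in\Sigma}n_g\,g\pmod m.$$
Select $n_g$ of the $g$-handles for each $g$. Since $W_j$ is null, the resulting cycle has value congruent to $a$ modulo $m$. This value equals $a$ outside $I$ and is at least $q$ on $I$. Hence it belongs to $A$. ∎

**Lemma 16.** *For every $s$ there is $c$ with the following property. Let $(G,T)$ be $s$-unbreakable, with no forbidden cycle, with $|T|\geq c$, and with more than $c|T|$ edges. Then $G-e\equiv G$ for some edge $e$.*

*Proof.* Suppose not. For each edge $e$, choose a test $\mu_e$ with as few edges as possible such that $G+\mu_e$ has a forbidden cycle and $G-e+\mu_e$ has none. Every forbidden cycle of $G+\mu_e$ uses $e$ and all edges of $\mu_e$.

*The tests have bounded size.* The graph $G+\mu_e$ is itself $s$-unbreakable. Apply Lemmas 14 and 15 to it, with no added edges. They show that all edges of $\mu_e$ lie in one seed. So $|E(\mu_e)|\le b_0$ for a constant $b_0$ depending only on $s$.

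Now apply the same lemmas to $G$ with this $b_0$. The objects $Z$, $K$ and $p$ do not depend on $e$. Each $G+\mu_e$ has a seed $H_e$, and this seed contains $e$.

*Many seeds contain similar paths.* Call a vertex *large* if it is heavy or in $Z$, and *small* otherwise. Small vertices have bounded degree, since one of three parallel edges with equal labels could be deleted.

Cut $H_e$ at all large vertices and all vertices of $T$, and let $P_e$ be the piece containing $e$. It lies in $G$. As $G$ has no forbidden cycle, $P_e$ is a path. It has bounded length and small internal vertices. Consequently, every small vertex lies on $P_e$ for only boundedly many $e$. Discard the $O(|T|)$ edges $e$ for which $P_e$ ends at a small vertex of $T$. For the remaining edges, each end of $P_e$ is large or has degree one in $H_e$.

Orient $P_e$. Its *pattern* records:

- the size of the core of $H_e$, where a cycle counts as a core;
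- for each edge, its label and whether it belongs to the core;
- for each vertex, whether it is heavy, its potential if it lies in $K$, and its identity if it lies in $Z$.

There are boundedly many patterns. If $c$ is large, the sunflower lemma gives an arbitrarily large family of distinct paths $P_e$ with one pattern such that, at each position, their vertices are either all equal or pairwise distinct. A common vertex must be large, and hence an end.

Fix $P_e$ in this family. Since $H_e$ has bounded size, another member $P'$ meets $H_e$ only in common vertices. The path $P'$ avoids $e$: otherwise both ends of $e$ would be common, and both paths would be the single edge $e$.

*The exchange.* Replace $P_e$ by $P'$ in $H_e$, letting each new edge inherit the role of the corresponding old edge. We claim that the result is a seed in $G+\mu_e$.

Let $u$ and $u'$ be corresponding ends of the two paths. If $u=u'$, or if $u$ has degree one in $H_e$, the structure at this end is unchanged. Otherwise $u$ is large and, by the pattern, is not in $Z$. So $u$ and $u'$ are heavy and $p(u)=p(u')$. Both edges of $H_e$ at $u$ belong to the core, since a heavy vertex can only end a tail.

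In this last case the exchange makes $u$ and $u'$ two new ends of the core, with trivial tails. They contribute $p(u)+p(u')=0$. The size and value of the core are unchanged, which proves the claim.

The new seed avoids $e$. Lemma 15 then contradicts the choice of $\mu_e$. ∎

**Proof of Theorem 3.** Let $f(t)$ be the least integer such that every graph with at most $t$ boundary vertices is equivalent to one with at most $f(t)$ edges. It is finite by Section 2.1. Define
$$u_j=16(j+1)^2+j,\qquad s(j)=u_j+2f(u_j),$$
and take $c\geq2$ from Lemma 16. Put $\phi(t)=t-\sqrt t$ and $c'=4\max\{c,f(c)\}$. We prove $f(t)\le c'\phi(t)$ for $t\geq2$ by induction. Since $\phi(t)\geq t/4$, we may assume $t>c$.

Let $(G,T)$, with $|T|=t$, have the fewest edges in its class and no isolated vertex outside $T$. A graph with a forbidden cycle is equivalent to a single loop, so we may assume that $G$ has none.

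Consider a separation $(V_1,V_2)$ of order $j$, and put $t_i=|T\setminus V_{3-i}|$. Split the edges between the two sides. Give side $i$ the boundary $(T\cap V_i)\cup(V_1\cap V_2)$, of size $t_i+j$. Replacing a side by an equivalent graph preserves the class of $G$. So side $i$ has at most $f(t_i+j)$ edges.

Suppose some separation has $t_2\geq t_1\geq16(j+1)^2$. Then both $t_i+j$ are less than $t$, and
$$\sqrt{t_1}+\sqrt{t_2}\ \geq\ \sqrt{t_1+t_2}+\tfrac12\sqrt{t_1}\ \geq\ \sqrt{t_1+t_2}+2j.$$
Therefore $\phi(t_1+j)+\phi(t_2+j)\le\phi(t_1+t_2)\le\phi(t)$, and induction applies.

Otherwise every separation of order $j$ has a side with at most $s(j)$ vertices. Lemma 16 then gives $|E(G)|\le ct\le c'\phi(t)$. This proves $f(t)=O(t)$.

For the algorithm, a state at a node consists of the undeleted vertices of the bag and a representative of the undeleted part processed so far. We store a lightest partial solution for each state. There are $2^{O(\mathsf{tw}\log\mathsf{tw})}$ labelled graphs with $O(\mathsf{tw})$ edges, which bounds the number of states.

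Each transition adds a vertex or an edge, shrinks the boundary, or sums two representatives. The result has size $O(\mathsf{tw})$. We replace it by the first equivalent graph in an enumeration by number of edges. Equivalence is decided by trying all tests and all edge subsets, in time $2^{O(\mathsf{tw}\log\mathsf{tw})}$. At the root, we accept the representative without a forbidden cycle. ∎

### 4.3 Short cycles

We return to Subset $L$-Cycle Transversal. Call a cycle *bad* if it meets $S$ and its length is in $L$. Call it *short* if its length is less than $\ell_0$, and *long* otherwise.

An edge is *marked* if it has an end in $S$, and a path is marked if it has a marked edge. Label marked edges $(1,m)$ and the other edges $(1,0)$. The long bad cycles are exactly the forbidden cycles for
$$A_0=\bigl(L\cap[\ell_0,\ell_0+m)\bigr)\times\{m\}.$$
Theorem 3 handles them. We now show how to certify that there is no short bad cycle.

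A *tag* is either *blank* or a pair $(d,\pi)$, where $d$ is a rare divisor of $m$, $\pi\in\mathbb Z_d$, and $2\pi=0$. A path *agrees* with the tags of its ends in either of two cases:

- both tags are blank and the path is unmarked;
- the tags are $(d,\pi)$ and $(d,\pi')$, and the length is $\pi+\pi'$ modulo $d$.

**Lemma 17.** *There is a constant $\kappa$ such that the vertices of every graph without bad cycles can be given tags and integer levels with the following properties.*

1. *For each $v$, at most $\kappa$ vertices of level lower than $v$ are joined to $v$ by a path whose internal vertices have level at least that of $v$.*
2. *A path between two distinct vertices of equal level, whose internal vertices have higher levels, agrees with the tags of its ends.*

*Proof.* Take $h_0$ from Lemma 13 for $F(z)=2(z+2)^2+\ell_0+m$. Take $\theta$ from Theorem 4 for $h_0$.

We recursively process connected vertex sets $D$ with $|N(D)|\le3\theta$, starting with the components of the graph. For each $D$, we choose disjoint sets $Z_D,K_D\subseteq D$ with $|Z_D|\le\theta$, and recurse on the components of $G[D]-Z_D-K_D$. Put $U=N(D)$ and $G_D=G[D\cup U]$.

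*Case 1: $|U|<3\theta$.* Let $Z_D$ be a single vertex and $K_D=\emptyset$.

*Case 2: $|U|=3\theta$, and some $Z$ with $|Z|<\theta$ leaves at most $2\theta$ vertices of $U$ in each component of $G_D-Z$.* Let $Z_D=Z\cap D$ and $K_D=\emptyset$. Each new component has fewer than $3\theta$ neighbors.

*Case 3: otherwise.* Apply Theorem 4, Lemma 13 and Lemma 11 in $G_D$, obtaining $\Sigma,Z,B,K,p$. Put $Z_D=Z\cap D$ and $K_D=K\cap D$.

A component $D'$ of $G_D-Z-K$ has at most $z+2$ neighbors in $G_D$. After deleting them, the major component contains a vertex of $B$, because $|B|>2(z+2)^2$. So $D'$ is not major and contains fewer than $\theta$ vertices of $U$. Each new component therefore has fewer than $2\theta$ neighbors.

We tag $K_D$ as follows. If the second coordinate is not in $I$, then $2p=0$ forces that coordinate of $p$ to vanish. All paths of $G_D-Z$ between vertices of $K$ are then unmarked, and we use blank tags.

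Otherwise let $d$ be the greatest common divisor of $m$ and the first coordinates of the members of $\Sigma$. Apply Lemma 12 with between $\ell_0$ and $\ell_0+m-1$ handles of each type. This gives long cycles through $S$ in every residue class modulo $m$ that is divisible by $d$. None is bad, so $d$ is rare. Tag $v\in K_D$ with $d$ and the first coordinate of $p(v)$ modulo $d$.

In every case the new components are proper subsets of $D$, so the recursion ends. Give the vertices of each $Z_D$ blank tags.

Assign fresh levels in increasing order, treating parents before children. Each vertex of $Z_D$ gets its own level, and then $K_D$ gets one common level. All of $N(D)$ lies below all of $D$. For $v\in Z_D\cup K_D$, the vertices counted in (1) lie in $N(D)\cup Z_D$, so $\kappa=4\theta$ suffices. A path as in (2) joins two vertices of one $K_D$ inside $G[D]-Z_D$, so it agrees with their tags. ∎

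A *certificate* uses a set of *names* containing $V(G)$, each with a level and a tag. For every vertex $v$ and $0\le j<\ell_0$, it has a family $\mathcal F_j(v)$ of *records* $(x,P,\epsilon)$. Here $x$ is a name, $P$ is a set of $j+1$ names, and $\epsilon$ is a bit. A record is meant to describe the start, vertex set and markedness of a path to $v$.

We require $\mathcal F_0(v)=\{(v,\{v\},0)\}$. For each edge $uv$, in both directions, and each $(x,P,\epsilon)\in\mathcal F_j(u)$, put $\epsilon'=\epsilon\vee[uv\text{ is marked}]$. We require:

- **(C1)** If $v=x$ and $\epsilon'=1$, then $j+1\notin L$.
- **(C2)** If $v\neq x$ has the level of $x$, then length $j+1$ and markedness $\epsilon'$ agree with the tags of $x$ and $v$.
- **(C3)** Suppose $v$ has a higher level than $x$, $v\notin P$, and $j+1<\ell_0$. Then every set of at most $\ell_0-j-1$ names that avoids $P\cup\{v\}$ also avoids $P'$ for some $(x,P',\epsilon')\in\mathcal F_{j+1}(v)$.

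**Lemma 18.** *Suppose $L\neq\{3\}$ is not quadratic. A graph with a certificate has no short bad cycle. A graph with no bad cycle has a certificate whose families have bounded size.*

*Proof.* Suppose that a graph with a certificate has a short bad cycle $v_0v_1\dots v_\ell$, where $v_\ell=v_0$ has minimum level. Let $i\geq1$ be the first index at which this level recurs.

By (C3) and induction, for each $j<i$ there is $(v_0,P,\epsilon)\in\mathcal F_j(v_j)$ such that $P$ avoids $v_{j+1},\dots,v_{i-1}$ and $\epsilon$ is the markedness of $v_0\dots v_j$. If $i=\ell$, this contradicts (C1). Otherwise, by (C2), the path $v_0\dots v_i$ agrees with the tags of its ends.

The same holds for every segment between consecutive vertices of minimum level. The cycle has a marked edge, so these tags are not blank, and they share one rare modulus $d$. Summing over the segments gives $d\mid\ell$, while $d\mid 2i$. This contradicts Lemma 7(2).

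Conversely, take the levels and tags from Lemma 17. Call a path *rising* if its first vertex has a lower level than all its other vertices. Walk backwards along such a path and note each new strict minimum of the level. By Lemma 17(1), each has at most $\kappa$ possibilities given the previous one. So at most $(\kappa+1)^{\ell_0}$ vertices start a rising path of length less than $\ell_0$ ending at a given vertex.

Build the families by increasing $j$. For $\mathcal F_{j+1}(v)$, consider all rising paths obtained by appending $v$ to a path recorded in $\mathcal F_j(u)$, for a neighbor $u$. For each start and markedness, keep an $(\ell_0-j-1)$-representative subfamily of bounded size. This gives (C3). Condition (C1) holds because there is no bad cycle, and (C2) is Lemma 17(2). ∎

### 4.4 Wrap-up

We now prove the upper bounds of Theorem 1. For $L=\{3\}$, it suffices to remember the deleted vertices of each bag, since every triangle lies in a bag. For the other exceptional sets, without $S$, we use [5], [1] and [12]. In the remaining cases, we run the dynamic program of Theorem 3 for long bad cycles and add information about short ones to its states.

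**The second row.** We guess a certificate of the undeleted graph, with the bound of Lemma 18. A state lists the families of the undeleted bag vertices over a set of $O(\mathsf{tw})$ anonymous names. Each vertex *owns* the name in its family $\mathcal F_0$. The state also stores the tags, the linear preorder of the levels, and a flag for each name indicating whether its owner has been forgotten. There are $2^{O(\mathsf{tw}\log\mathsf{tw})}$ possibilities.

States at adjacent nodes must agree, up to renaming, on the families of their common vertices and on the tags and order of the names occurring there. Flags are passed upwards while a name persists. We reject whenever a name acquires two owners. We check (C1)–(C3) when an edge is introduced; in (C3), only sets of names present in the state need to be tried.

Every certificate restricts to an accepting run. Conversely, given an accepting run, identify the corresponding names of adjacent nodes. Each resulting name occurs on a connected set of nodes, so distinct names in one bag stay distinct. The flags ensure that distinct vertices own distinct names. Two linear preorders that agree on their common elements have a common extension, so the preorders merge along the tree. We obtain a certificate.

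By Lemma 18, the combined program accepts exactly the deletion sets leaving no bad cycle. It runs in time $2^{O(\mathsf{tw}\log\mathsf{tw})}n$.

**The third row.** We use witness graphs, as in [10]. Discard any partial solution containing a short bad cycle. Let $T$ be the set of undeleted bag vertices. For each pair in $T$, each length below $\ell_0$, and each markedness, keep a bounded $\ell_0$-representative family of the corresponding $T$-paths. Store their union with its edge marks. It has $O(\mathsf{tw}^2)$ edges.

In any extension of the partial solution, the $T$-paths of a short bad cycle that lie in the processed part can be replaced, one at a time, by stored paths avoiding the rest of the cycle. Thus the stored graph can stand in for the partial solution. There are $2^{O(\mathsf{tw}^2\log\mathsf{tw})}$ such graphs, and transitions are computed by enumerating their short paths. This completes the proof of Theorem 1. ∎

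## References

1. J. Baste, I. Sau, D. M. Thilikos. Hitting minors on bounded treewidth graphs. II. Single-exponential algorithms. arXiv:2103.06536.
2. J. Baste, I. Sau, D. M. Thilikos. Hitting minors on bounded treewidth graphs. III. Lower bounds. arXiv:2103.06614.
3. J. Baste, I. Sau, D. M. Thilikos. Hitting minors on bounded treewidth graphs. IV. An optimal algorithm. arXiv:1907.04442.
4. B. Bergougnoux, É. Bonnet, N. Brettell, O. Kwon. Close relatives of Feedback Vertex Set without single-exponential algorithms parameterized by treewidth. IPEC 2020.
5. H. L. Bodlaender, M. Cygan, S. Kratsch, J. Nederlof. Deterministic single exponential time algorithms for connectivity problems parameterized by treewidth. *Inf. Comput.*, 2015.
6. H. L. Bodlaender et al. A $c^kn$ 5-approximation algorithm for treewidth. *SIAM J. Comput.*, 2016.
7. P. Chalermsook et al. Vertex sparsification for edge connectivity. SODA 2021.
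8. J. Chen et al. Tight lower bounds for certain parameterized NP-hard problems. *Inf. Comput.*, 2005.
9. B. Courcelle. The monadic second-order logic of graphs. I. *Inf. Comput.*, 1990.
10. M. Cygan, D. Marx, M. Pilipczuk, M. Pilipczuk. Hitting forbidden subgraphs in graphs of bounded treewidth. arXiv:1411.4184.
11. M. Cygan et al. Solving connectivity problems parameterized by treewidth in single exponential time. FOCS 2011.
12. S. Fiorini, N. Hardy, B. Reed, A. Vetta. Planar graph bipartization in linear time. *Discrete Appl. Math.*, 2008.
13. J. P. Gollin, K. Hendrey, K. Kawarabayashi, O. Kwon, S. Oum. A unified half-integral Erdős–Pósa theorem for cycles in graphs labelled by multiple abelian groups. arXiv:2102.01986.
14. H. Jacob, T. Bellitto, O. Defrain, M. Pilipczuk. Close relatives (of Feedback Vertex Set), revisited. arXiv:2106.16015.
15. S. Kreutzer, M. Pilipczuk, R. Rabinovich, S. Siebertz. The generalised colouring numbers on classes of bounded expansion. MFCS 2016.
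16. M. Kundu, F. Panolan, S. Saurabh, J. Xue, M. Zehavi. After ETH: Foundations of subexponential parameterized algorithms. arXiv:2612.03668.
17. C.-H. Liu, Y. Yoo. Disjoint paths problem with group-expressable constraints. STOC 2025.
18. D. Lokshtanov, M. S. Ramanujan, S. Saurabh, M. Zehavi. Reducing CMSO model checking to highly connected graphs. ICALP 2018.
19. H. Molter. Running-time lower bounds under FPT ≠ W[1]. arXiv:2611.26080.
20. M. Pilipczuk. Problems parameterized by treewidth tractable in single exponential time: a logical approach. MFCS 2011.
21. N. Robertson, P. Seymour, R. Thomas. Quickly excluding a planar graph. *J. Combin. Theory Ser. B*, 1994.
22. R. Thomas, Y. Yoo. Packing cycles in undirected group-labelled graphs. *J. Combin. Theory Ser. B*, 2023.
23. C. Thomassen. On the presence of disjoint subgraphs of a specified type. *J. Graph Theory*, 1988.
24. P. Wollan. Packing non-zero $A$-paths in an undirected model of group labeled graphs. *J. Combin. Theory Ser. B*, 2010.
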